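\documentclass[twocolumn,pra,aps,amsmath,amssymb]{revtex4}
\begin{document}

\title{Optimal detection of the reduction time of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A state reduction lasting $\delta t$ can be detected by devices of much longer duration $\Delta t$, if two incompatible measurements are attempted at once. Existing schemes of this kind need of order $\tau^{-2}$ probings, where $\tau=\delta t/\Delta t$, and they miss some dynamics altogether. We show that attempting many measurements at once lowers the total number of probings to order $\tau^{-2/3}$ for two-outcome observables, and to order $\tau^{-1/2}$ for observables with many outcomes. Within the model, no adaptive, ancilla-assisted protocol does better. For two outcomes we find the optimal cost, with its leading constant, for every continuous reduction profile, including those invisible to two probings. We also find the optimal order of the cost for any given number of qubits.
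\end{abstract}
\maketitle

\section{Introduction}

Whether the collapse of the state vector is a physical process is one of the open parts of the measurement problem. If it is, it presumably has a duration, as it does in continuous reduction models \cite{models}. Related durations have been examined experimentally. A quantum jump and an ideal measurement have each been followed in time \cite{minev,pokorny}, and the duration of a jump in an atomic cascade has been bounded \cite{seidler}. These experiments have a time resolution comparable to, or finer than, the interval they report. The proposals of Refs.~\cite{marchewka,prlina} address the collapse itself, while Ref.~\cite{cowan} studies how reliably one can tell that a collapse has occurred.

Parisio \cite{parisio} showed that a reduction time $\delta t$ leaves a trace even if the devices have a duration $\Delta t\gg\delta t$. Two devices measure $\hat\sigma_1$ and $\hat\sigma_3$ on a qubit in the same time window, and occasionally one of them strikes during the reduction started by the other. The resulting bias rises above the noise after
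\begin{equation}
N\gg\left[\tau(2\gamma-1)\right]^{-2},\qquad \tau=\delta t/\Delta t,
\label{old}
\end{equation}
runs, where $\gamma$ is a number determined by the reduction dynamics. The entangled-photon scheme of Moreno and Parisio \cite{moreno} has the same inverse-square cost. We know of no scheme with better scaling in this setting. Moreover, for $\gamma=1/2$ the bias vanishes although $\delta t>0$.

This raises the question of how many probings are really needed. We answer it by letting $m$ devices share a window. Close pairs then become more frequent as $m^2$, as they do in the dead-time losses of a counter \cite{muller}. The difficulty is to keep the trace of one interruption from being erased by the other incompatible probings, whose order is unknown. Anticommuting observables achieve this.

Let $M$ be the total number of probings in all runs. For $\gamma\ne1/2$ and fixed confidence, the optimal orders of $M$ turn out to be
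\begin{center}
\begin{tabular}{ll}
two outcomes, two probings per run & $\tau^{-2}$\\
two outcomes, $n$ qubits & $\tau^{-2/3}+\tau^{-1}n^{-1/2}$\\
$d$ outcomes, any dimension & $\tau^{-1/2}+(d\tau^2)^{-1/3}$
\end{tabular}
\end{center}
Thus a single qubit already improves quadratically on (\ref{old}). For two outcomes and unlimited $n$ we obtain the exact asymptotic cost for every continuous profile, and it is always $o(\tau^{-1})$.

\section{Microscopic measurements}
\label{model}

Time is measured in units of $\Delta t$, and free evolution is neglected. The first three hypotheses below are those of Ref.~\cite{parisio}, where the third is used for two probings without being listed separately.

(I) {\it Random probing:} Each device probes the system once, at a time uniformly distributed in its window and independent of the other devices. The measurement is non-selective.

(II) {\it Finite-time reduction:} A probing starts a reduction that lasts $\tau<1$.

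(III) {\it Interruption:} A probing that arrives during a reduction acts on the intermediate state. The earlier reduction is not resumed.

(IV) {\it Reduction profile:} Let $\hat A$ have spectral projectors $\hat P_a$, and put ${\cal D}\rho=\sum_a\hat P_a\rho\hat P_a$. A time $x\tau$ after $\hat A$ is probed, the ensemble state is $\Lambda_{\kappa(x)}\rho$, where
\begin{equation}
\Lambda_k\rho={\cal D}\rho+k\,(\rho-{\cal D}\rho).
\label{channel}
\end{equation}
The profile $\kappa$ is real, continuous, and common to all the devices. It satisfies $|\kappa|\le1$, $\kappa(0)=1$, and $\kappa(x)=0$ for $x\ge1$.

Equation (\ref{channel}) is the general form of a channel that leaves the states in each eigenspace untouched and treats all outcomes alike. Indeed, the Kraus operators of such a channel are scalar on each eigenspace. Each block $\hat P_a\rho\hat P_b$ with $a\ne b$ is then multiplied by a number, and symmetry makes these numbers equal and real. Linearity of the ensemble evolution is the usual safeguard against signaling \cite{gisin}. Our main scheme will not need it.

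Let $|\pm\rangle$ be the eigenstates of $\hat\sigma_3$. In Ref.~\cite{parisio} the population of $|+\rangle$ during a reduction of $\hat\sigma_1$ that starts from $|+\rangle$ is denoted by $|c_+(x)|^2$. Hence $\kappa=2|c_+|^2-1$. In terms of the moments
\begin{equation}
\mu_j=\int_0^1x^j\kappa(x)\,{\rm d}x,
\end{equation}
one has $2\gamma-1=(\mu_0-\tau\mu_1)/(1-\tau/2)$, which tends to $\mu_0$ as $\tau\to0$.

A {\it protocol} is a sequence of runs. In run $r$, $m_r$ devices measuring arbitrary observables share one window, and the last reduction is allowed to finish. Between runs, any quantum operation may be applied to the system and a finite-dimensional ancilla. The observables and $m_r$ may depend on earlier results. A run with one device carries no information, so we take $m_r\ge2$.

The protocol ends with a decision between $\delta t=0$ and the given $\delta t>0$. We write $P_e$ for the average of its two error probabilities. Its budget $M$ is the largest possible value of $\sum_rm_r$, and $M_\epsilon$ is the least budget that allows $P_e\le\epsilon$, where $0<\epsilon<1/2$. The notation $f\asymp g$ means that, for small $\tau$, $f/g$ lies between positive constants depending only on $\epsilon$ and $\kappa$.

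Consider one run with $m$ devices, and put
\begin{equation}
\theta=m\tau .
\end{equation}
The probings divide the window into $m+1$ intervals. Their lengths are uniform on the simplex, with density $m!$, and independent of the order in which the devices act. Let $Y_j$ be the gap after the $j$th probing. By (III), that probing acts as $\Lambda_{\kappa_j}$ with $\kappa_j=\kappa(Y_j/\tau)$ for $j<m$, while the last acts as ${\cal D}$. Any $p$ distinct gaps have joint density $m!\,(1-\sum y_i)^{m-p}/(m-p)!\le m^p$ on $\sum y_i\le1$. Therefore the mean $a_p$ of a product of $p$ distinct $\kappa_j$ obeys
\begin{equation}
|a_p|\le\theta^p,\qquad a_1=\theta\int_0^1(1-\tau x)^{m-1}\kappa(x)\,{\rm d}x .
\label{moments}
\end{equation}

If $\hat A$ has eigenvalues $\pm1$, then
\begin{equation}
\Lambda_k\rho=\frac{1+k}{2}\,\rho+\frac{1-k}{2}\,\hat A\rho\hat A .
\label{coin}
\end{equation}
The probing thus acts as if a coin $s=\pm1$ of mean $k$ were tossed, with $\hat A$ applied when $s=-1$. The last coin of a run is fair, and the others have the joint law
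\begin{equation}
Q_m(s)=\Big\langle\prod_{j=1}^{m-1}\frac{1+s_j\kappa_j}{2}\Big\rangle .
\end{equation}
For $\delta t=0$ all coins are fair and independent.

For the lower bounds we use two standard devices of channel discrimination, classical simulation \cite{simulation} and amortization \cite{amortized}. Let $D$ be the relative entropy, with natural logarithms. Suppose two models describe a run with $m$ devices by channels ${\cal N}$ and ${\cal N}'$ such that, for all states of system and ancilla,
\begin{equation}
D({\cal N}\rho\|{\cal N}'\rho')\le D(\rho\|\rho')+C(m).
\label{cost}
\end{equation}
We call $C(m)$ the cost of the run. Operations between runs do not increase $D$. Also, $D$ splits into the relative entropy of the classical record plus an average over the values of that record. The final relative entropy is therefore at most $\max\sum_rC(m_r)$, where the maximum is over histories. By Pinsker's inequality, the probability of any decision differs between the two models by at most
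\begin{equation}
\Big[\tfrac12\max\sum_rC(m_r)\Big]^{1/2}.
\label{pinsker}
\end{equation}
If the models differ only in the laws $Q$ and $Q'$ of the coins, data processing gives (\ref{cost}) with $C=D(Q\|Q')\le\ln[1+\chi^2(Q\|Q')]$. Finally, $1-2P_e$ is the difference between the probabilities of deciding $\delta t>0$ under the two hypotheses.

\section{Two-level systems}
\label{scheme}

Take $n$ qubits, each prepared in $|+\rangle$, and the Jordan--Wigner operators \cite{jw}
\begin{equation}
\hat G_a^{(j)}=\hat\sigma_3^{(1)}\cdots\hat\sigma_3^{(j-1)}\hat\sigma_a^{(j)},\qquad
\hat\Pi=\hat\sigma_3^{(1)}\cdots\hat\sigma_3^{(n)},
\end{equation}
with $a=1,2$. These $2n+1$ operators square to one and anticommute pairwise. We assign $\ell$ devices to each qubit, so that $m=n\ell\ge2$. A device assigned to qubit $j$ measures
\begin{equation}
\hat A=\sqrt{1-\frac1\ell}\;\hat\Pi+\frac{\cos\alpha\,\hat G_1^{(j)}+\sin\alpha\,\hat G_2^{(j)}}{\sqrt\ell},
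\label{observables}
\end{equation}
with its own uniformly random angle $\alpha$. After the run, $\hat\sigma_3$ is read on every qubit, with results $v_j=\pm1$.

Almost surely, any two of the observables (\ref{observables}) have anticommutator $2c$ for some number $|c|<1$. They are therefore related like two non-parallel components of one spin, and (III) is applied only to incompatible pairs. For $\ell=1$ one may fix $\alpha=0$, and every pair is then related exactly like $\hat\sigma_1$ and $\hat\sigma_3$. For $n=1$ the observables lie on a narrow cone about $\hat\sigma_3$, as in a Zeno experiment \cite{zeno}.

Let $\rho$ be diagonal in the $\hat\sigma_3$ basis. Averaging over $\alpha$ removes the cross terms in $\hat A\rho\hat A$ and leaves
\begin{equation}
(1-1/\ell)\,\rho+(1/\ell)\,\hat\sigma_1^{(j)}\rho\,\hat\sigma_1^{(j)} .
\end{equation}
The state stays diagonal. By (\ref{coin}), device $i$ flips its own qubit with probability $(1-\tilde\kappa_i)/2\ell$. Here $\tilde\kappa_i$ is the coefficient $\kappa_j$ belonging to its position in the time order, or zero if it acts last. These flips commute. Given the probing times, the $v_j$ are therefore independent, with
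\begin{equation}
\langle v_j\rangle_{\rm times}=\prod_{i\ \text{on}\ j}\Big(1-\frac1\ell+\frac{\tilde\kappa_i}{\ell}\Big).
\label{conditional}
\end{equation}
A given set of $p$ devices avoids the last position with probability $1-p/m$. Expanding the product gives
\begin{equation}
\langle v_j\rangle=w_0+\sum_{p=1}^{\ell}w_p\Big(1-\frac pm\Big)a_p,
\label{mean}
\end{equation}
where $w_p=\binom{\ell}{p}\ell^{-p}(1-1/\ell)^{\ell-p}$. Instantaneous collapse gives $w_0$ alone.

Let $\Delta N$ be the sum of the $v_j$ over all qubits and $N$ runs. For $\ell=1$ the qubits record the coins themselves, $w_0=0$, and
\begin{equation}
\langle\Delta N\rangle=Nm(m-1)\,\tau\int_0^1(1-\tau x)^{m-1}\kappa(x)\,{\rm d}x .
\label{signal}
\end{equation}
At $m=2$ this is twice the signal of Ref.~\cite{parisio}. For $\theta\ll1$ it grows as $m^2$, while the standard deviation for $\delta t=0$ is only $\sqrt{Nm}$.

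For $\ell=1$, hypothesis (IV) can be replaced by the purely kinematic description of Ref.~\cite{parisio}. Just before $\hat G=\hat G_1^{(j)}$ is probed, the global ket $|\psi\rangle$ has qubit $j$ in $|+\rangle$. So $\hat G$ and $\hat\sigma_3^{(j)}$ act on the orthonormal pair $|\psi\rangle$, $\hat G|\psi\rangle$ as $\hat\sigma_1$ and $\hat\sigma_3$ act on $|\pm\rangle$. Suppose that on this pair the reduction follows the two equally likely routes of Ref.~\cite{parisio}. Then qubit $j$ is flipped with probability $1-|c_+|^2$, independently of the earlier flips, and the other $\hat\sigma_3$ keep their values. The readout has the law found above, whether or not the dynamics is linear.

\section{Statistical fluctuations}

\subsection{A sufficient number of runs}

Assume $\mu_0\ne0$ and $\theta\le|\mu_0|/10$. By (\ref{moments}), $|a_1-\theta\mu_0|\le\theta^2/2$. We also have $w_1\ge1/e$ and $\sum_{p\ge2}w_p\le\binom{\ell}{2}\ell^{-2}\le1/2$. Equation (\ref{mean}) then gives
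\begin{equation}
|\langle v_j\rangle-w_0|\ge\theta|\mu_0|\Big(\frac{0.95}{2e}-\frac1{20}\Big)\ge\frac{\theta|\mu_0|}{9}.
\label{shift}
\end{equation}

We use the bounded-difference inequality \cite{mcdiarmid}. If $f$ depends on $m$ independent variables, and changing any one of them changes $f$ by at most $b$, then $\langle e^{t(f-\langle f\rangle)}\rangle\le e^{t^2mb^2/8}$.

Given the times, $V=\sum_jv_j$ is a sum of $n$ independent signs, which contributes a factor $e^{nt^2/2}$. Moving one probing changes at most three of the $\tilde\kappa_i$: its own and those of its old and new predecessors. Each factor in (\ref{conditional}) has modulus at most one and changes by at most $2/\ell$. So the conditional mean of $V$ has $b=6/\ell$, which contributes at most $e^{9nt^2/2}$. Altogether $\langle e^{t(V-\langle V\rangle)}\rangle\le e^{5nt^2}$ under either hypothesis. Place a threshold for $\Delta N$ halfway between its two means. The Chernoff bound and (\ref{shift}) give the following.

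{\it Result 1.} If $\mu_0\ne0$ and $m\tau\le|\mu_0|/10$, then $N$ runs of the scheme (\ref{observables}) achieve
\begin{equation}
P_e\le\exp\!\big(-Nn\,m^2\tau^2\mu_0^2/6480\big).
\label{sufficient}
\end{equation}

The constant is crude, and the next two subsections give the sharp one for $n=m$. In that case $\Delta t\,\Delta N/[Nm(m-1)]$ also estimates the integrated reduction time $\mu_0\delta t$. By (\ref{signal}) and the bound just obtained, its bias is at most $\theta\,\delta t/2$ and its standard deviation is $O(\Delta t\,N^{-1/2}m^{-3/2})$.

\subsection{The coins are nearly independent}

The gaps are correlated, and so are the coins. We now show that this hardly matters when $\theta\le1/2$, however large $m$ is. For complex $k$ put $B_k(s)=\prod_{j<m}(1+s_jk)/2$, and define
\begin{align}
k(z)&=z\int_0^\tau e^{-zy}\kappa(y/\tau)\,{\rm d}y,\nonumber\\
k_m&=k(m)=\theta\int_0^1e^{-\theta x}\kappa(x)\,{\rm d}x .
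\label{km}
\end{align}
Note that $|k_m|\le\theta$. We compare $Q_m$ with the law $B_{k_m}$ of independent coins, using Darling's contour representation for functions of spacings \cite{darling}.

With $f_j(y)=[1+s_j\kappa(y/\tau)]/2$, the probability $Q_m(s)$ is $m!$ times the convolution $1*f_1*\cdots*f_{m-1}*1$ on $[0,\infty)$, evaluated at $1$. This convolution is continuous and has Laplace transform $z^{-m-1}B_{k(z)}(s)$. On the line $z=m(1+iu)$ the transform is $O(|z|^{-2})$, so inversion gives
\begin{equation}
Q_m=\int_{-\infty}^{\infty}\omega(u)B_{k(z)}\,{\rm d}u,\qquad
\omega(u)=\frac{m!\,m\,e^z}{2\pi z^{m+1}} .
\end{equation}
Summing over $s$ shows that $\int\omega\,{\rm d}u=1$. Stirling's bound $m!\le e\,m^{m+1/2}e^{-m}$ gives
\begin{equation}
|\omega(u)|\le\frac{e\sqrt m}{2\pi}\,(1+u^2)^{-(m+1)/2}.
\end{equation}
On the same line,
\[
|ze^{-zy}-me^{-my}|\le m|u|(1+my)e^{-my}\le m|u|,
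\]
and hence $|k(z)-k_m|\le\theta|u|$.

Use the norm $\|F\|^2=\sum_s|F(s)|^2/B_{k_m}(s)$, and put $\beta=4\theta^2/3\le1/3$. The sum over $s$ factorizes, so
\begin{align}
\|B_{k(z)}-B_{k_m}\|^2&=\Big(1+\frac{|k(z)-k_m|^2}{1-k_m^2}\Big)^{m-1}-1\nonumber\\
&\le m\beta u^2(1+u^2/3)^{m-2}.
\end{align}
The triangle inequality and the substitution $x=u^2/(1+u^2)$ give
\begin{equation}
\|Q_m-B_{k_m}\|\le\frac{e\,m\sqrt\beta}{2\pi}\int_0^1\frac{(1-2x/3)^{m/2-1}}{\sqrt{1-x}}\,{\rm d}x .
\end{equation}
The integrand is the product of a non-increasing and an increasing function. By Chebyshev's integral inequality, its integral is at most the product of their integrals, which is at most $(3/m)\cdot2$. Since $(3e/\pi)^2(4/3)<9$, we arrive at
\begin{equation}
\chi^2(Q_m\|B_{k_m})\le9\,\theta^2\qquad(\theta\le1/2).
\label{independent}
\end{equation}

\subsection{The optimal number of probings}

Since $\kappa$ is continuous and not identically zero, the Weierstrass theorem shows that some moment is nonzero. Let $\mu_q$ be the first one. Expanding (\ref{km}),
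\begin{equation}
k_m=(-1)^q\frac{\mu_q}{q!}\,\theta^{q+1}+O(\theta^{q+2}).
\end{equation}
Let $\tau\to0$ and $M\to\infty$ in such a way that
\begin{equation}
\sqrt M\;\frac{|\mu_q|}{q!}\,(M\tau)^{q+1}\to\lambda\in(0,\infty).
\label{lambda}
\end{equation}
Then $M\tau\to0$. With $k_*=\max_{m\le M}|k_m|$, both $\sqrt M\,k_*$ and $\sqrt M\,|k_M|$ tend to $\lambda$.

Take any protocol with two-outcome observables and budget $M$. Replace $Q_{m_r}$ by $B_{k_{m_r}}$ in every run. By (\ref{pinsker}) and (\ref{independent}), this changes the probability of any decision by at most $3M\tau/\sqrt2$, which tends to zero.

A coin of mean $k$, with $|k|\le k_*$, is obtained from a coin of mean $k_*$ by multiplying it by an independent sign of mean $k/k_*$. The same operation turns a fair coin into a fair coin. The modified protocol can thus be simulated from $M$ independent coins, which are either all fair or all of mean $k_*$. The best test between these two cases compares their sum with a threshold, by the Neyman--Pearson lemma. The central limit theorem then yields
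\begin{equation}
\liminf P_e\ge\tfrac12\,{\rm erfc}(\lambda/\sqrt8).
\label{erfc}
\end{equation}

Conversely, perform a single run of Sec.~\ref{scheme} with $\ell=1$ and $n=m=M$. After the same replacement, $\Delta N$ is the sum of $M-1$ independent coins of mean $k_M$ and one fair coin. A threshold halfway between the two means attains (\ref{erfc}) in the limit. The optimal error does not increase with $M$, so we may solve (\ref{lambda}) for the budget.

{\it Result 2.} Let $z_\epsilon$ be the value that a standard Gaussian variable exceeds with probability $\epsilon$. For two-outcome observables and any profile, as $\tau\to0$,
\begin{equation}
M_\epsilon=[1+o(1)]\left(\frac{2z_\epsilon\,q!}{|\mu_q|\,\tau^{q+1}}\right)^{2/(2q+3)} .
\label{optimal}
\end{equation}
One run with pairwise anticommuting observables attains this value.

For $\mu_0\ne0$ this reads $M_\epsilon\sim[2z_\epsilon/(\tau|2\gamma-1|)]^{2/3}$. The power $2$ in (\ref{old}) has become $2/3$.

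Equation (\ref{optimal}) also removes the blind spot. For example, $\kappa(x)=(1-x)(1-8x+10x^2)$ has $\mu_0=\mu_1=0$ and $\mu_2=1/60$. By (\ref{moments}), $Q_2$ is then a fair coin for every $\tau$, so no number of two-device runs can reveal this reduction. Yet $M_\epsilon\asymp\tau^{-6/7}$.

As an illustration take $\tau=0.01$ and the linear decay $c_+(x)=1-(1-2^{-1/2})x$ considered in Ref.~\cite{parisio}, for which $\mu_0\approx0.471$. Use one run with $n=m=100$. Since $(1-\tau x)^{99}\ge e^{-x}$ and $\kappa\ge0$, the exact formula (\ref{signal}) gives
\[
\langle\Delta N\rangle\ge99\int_0^1e^{-x}\kappa(x)\,{\rm d}x>34.6 .
\]
The standard deviation for $\delta t=0$ is $10$. To reach the same separation of $3.46$ standard deviations, the original scheme needs about $5.4\times10^5$ runs, or $1.1\times10^6$ probings, in place of $100$. With a single qubit and $m=100$, the term $p=1$ of (\ref{mean}) already exceeds $0.127$ and the others are non-negative, so $750$ runs suffice.

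\subsection{A limited number of qubits}

A small system cannot store all the coins. We show that the information it retains is bounded by the entropy produced in it. This resembles the entropy-difference lemma of Ref.~\cite{gao}, but the factor $k^2$ below is essential here.

Fix a two-outcome $\hat A$ and a state $\rho$ of system and ancilla. Let $S$ be the von Neumann entropy, and put $\bar\rho={\cal D}\rho$, $X=\rho-\bar\rho$, and
\begin{equation}
g(k)=S(\bar\rho)-S(\bar\rho+kX).
\end{equation}
Conjugation by $\hat A$ reverses the sign of $X$. Hence $g$ is even, with $g(0)=g'(0)=0$. Both $\bar\rho\pm X$ are states, so for $|k|<1$ the operator $\bar\rho+kX$ is strictly positive on the support of $\bar\rho$, which contains that of $X$. On this support put $R=(\bar\rho+kX+u)^{-1}$. Then
\begin{align}
g''(k)&=\int_0^\infty{\rm Tr}\,(RX)^2\,{\rm d}u,\nonumber\\
g''''(k)&=6\int_0^\infty{\rm Tr}\,(R^{1/2}XR^{1/2})^4\,{\rm d}u\ge0 .
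\end{align}
Thus $g''$ is even and convex, and so it is non-decreasing in $|k|$. Taylor's formula $g(k)=k^2\int_0^1(1-t)g''(tk)\,{\rm d}t$ gives $g(k)\le k^2g(1)$. Since $g(1)-g(k)=S(\Lambda_k\rho)-S(\rho)$, it follows that
\begin{equation}
g(k)\le\frac{k^2}{1-k^2}\,[S(\Lambda_k\rho)-S(\rho)].
\end{equation}

For any other state $\rho'$, the logarithm of ${\cal D}\rho'$ commutes with $\hat A$. Therefore $D(\Lambda_k\rho\|{\cal D}\rho')=g(k)+D({\cal D}\rho\|{\cal D}\rho')$, and data processing gives
\begin{align}
D(\Lambda_k\rho\|{\cal D}\rho')\le{}&D(\rho\|\rho')\nonumber\\
&+\frac{k^2}{1-k^2}\,[S(\Lambda_k\rho)-S(\rho)].
\label{entropy}
\end{align}

Apply (\ref{entropy}) with $k=k_m$ to the first $m-1$ probings of a run, for a fixed order of the devices. The entropy differences telescope, whether or not the observables commute. Each is at most $\ln2$, by (\ref{coin}).

If the system has dimension at most $2^n$, their sum is also at most $2n\ln2$. Indeed, the reduced state of the ancilla does not change during the run. By subadditivity and the Araki--Lieb inequality, the total entropy stays within $n\ln2$ of the entropy of that state.

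The last probing does not increase $D$, and the bound survives the average over orders by joint convexity. For $\theta\le1/2$, a run with independent coins $B_{k_m}$, compared with instantaneous collapse, therefore has cost
\begin{equation}
C(m)\le\tfrac43(\ln2)\,\theta^2\min(m,2n)\le\theta^2\min(m,2n).
\label{memory}
\end{equation}

Put $W=\max\sum_r(m_r\tau)^2\min(m_r,2n)$. Then $\sum_r(m_r\tau)^2\le W/2$. If $W<1/5$, every run has $\theta<1/2$. We pass from the true model to independent coins by (\ref{independent}), and from there to instantaneous collapse by (\ref{memory}). Using (\ref{pinsker}) twice,
\[
1-2P_e\le\tfrac32\sqrt W+\sqrt{W/2}\le\sqrt{5W}.
\]
For $W\ge1/5$ the final inequality $1-2P_e\le\sqrt{5W}$ is trivial.

For $N$ runs of size $m$, this requires $Nm^2\min(m,n)\tau^2$ to exceed a positive constant. Under the conditions of Result 1 a large enough constant is also sufficient: use $n'=\min(m,n)$ qubits and $\ell=\lfloor m/n'\rfloor$, which employs at least $m/2$ devices. In particular, the order $\tau^{-2}$ of (\ref{old}) cannot be improved with two devices per run.

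For a budget $M$ we have $W\le\tau^2M^2\min(M,2n)$, which bounds $M$ below by multiples of both $\tau^{-2/3}$ and $\tau^{-1}n^{-1/2}$. To match these bounds when $\mu_0\ne0$, use
\[
n'=\min(n,\lceil\tau^{-2/3}\rceil),\qquad
\ell=\big\lceil|\mu_0|/(20\,\tau\,n'^{3/2})\big\rceil .
\]
For small $\tau$ this gives $\theta\le|\mu_0|/10$ and $n'\theta^2\ge\mu_0^2/400$. By (\ref{sufficient}) a bounded number of runs suffices, each with $m\le n'+1/(\tau\sqrt{n'})$.

{\it Result 3.} Every protocol that probes two-outcome observables on a system of dimension at most $2^n$ obeys
\begin{equation}
(1-2P_e)^2\le5\,\tau^2\max\sum_rm_r^2\min(m_r,2n).
\end{equation}
If $\mu_0\ne0$, the least budget on $n$ qubits satisfies, uniformly in $n$,
\begin{equation}
M_\epsilon\asymp\tau^{-2/3}+\tau^{-1}n^{-1/2}.
\end{equation}

\section{Multilevel systems}

We now allow observables with up to $d\ge2$ outcomes. Complete positivity of (\ref{channel}) for $d$ outcomes requires $\kappa\ge-1/(d-1)$. To compare all $d$ with one profile, we therefore assume $\kappa\ge0$ in this section. Then $\mu_0>0$.

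Label the outcomes by distinct $a\in\mathbb Z_d$, and put $\hat U=\sum_ae^{2\pi ia/d}\hat P_a$. Equation (\ref{coin}) becomes
\begin{equation}
\Lambda_k\rho=\sum_{s\in\mathbb Z_d}\frac{1+k\,h(s)}{d}\,\hat U^s\rho\,\hat U^{-s},
\label{die}
\end{equation}
where $h(s)=d\,\delta_{s0}-1$. Under the uniform law, $h$ has mean zero and variance $d-1$.

Take $m$ qudits in $|0\rangle$, with shift and clock operators $\hat X$ and $\hat Z$. Device $j$ measures the parafermion operator \cite{fk}
\begin{equation}
\hat U_j=\hat Z^{(1)}\cdots\hat Z^{(j-1)}\hat X^{(j)} .
\end{equation}
Any two of these commute up to a primitive $d$th root of unity, so they form a complementary pair. Conjugation by $\hat U_j^s$ shifts qudit $j$ of a diagonal state by $s$ and does nothing else. The final readout thus reveals all the variables $s$. Let $K$ be the number of qudits found in $|0\rangle$.

For $\delta t=0$, $K$ is binomial with mean $m/d$. For $\delta t>0$ and $\theta\le1/2$, its mean is larger by
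\begin{equation}
\Delta K=(1-1/d)(m-1)a_1\ge m^2\tau\mu_0/8,
\end{equation}
where we used (\ref{moments}) and $(1-\tau)^{m-1}\ge1/2$.

Order the indicators that make up $K$ by probing time. The last is independent of the others, and any two of the others have covariance $(1-1/d)^2(a_2-a_1^2)$. From the density of two gaps and the inequality $1-y-y'\le(1-y)(1-y')$,
\begin{equation}
a_2\le\frac{1-1/m}{(1-\tau)^2}\,a_1^2\le a_1^2,
\end{equation}
since $2\tau\le1/m$. So the variance of $K$ is at most its mean. Chebyshev's inequality, with the threshold $m/d+\Delta K/2$, gives for one run
\begin{equation}
P_e\le\frac{256}{d\,m^3\tau^2\mu_0^2}+\frac{16}{m^2\tau\mu_0}.
\label{dupper}
\end{equation}

Both terms are unavoidable, even if the windows within a run are delayed arbitrarily relative to one another. First, two given probings fall within $\tau$ of each other with probability at most $2\tau$. The two hypotheses make identical predictions unless this happens to some pair. Hence
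\begin{equation}
1-2P_e\le M^2\tau .
\label{birthday}
\end{equation}
This birthday bound uses neither (III) nor (IV). It holds for all observables and all reduction dynamics.

Second, cut the time axis of a run at the endpoints of its $m$ windows. This produces fewer than $2m$ bounded cells. Cell $c$ has length $L_c$ and is covered by $\nu_c\le m$ windows, with $\sum_c\nu_cL_c=m$.

Modify the model by treating a reduction as complete whenever the next probing lies in a later cell. This has an effect only if two probings closer than $\tau$ lie on opposite sides of a cut. For a given cut and ordered pair the probability of this is at most $\tau^2/2$, so the total is at most $m^3\tau^2$.

In the modified model, condition on the cell in which each device acts, and let $m_c$ devices act in cell $c$. Their times are independent and uniform in that cell. The order is thus independent of the gaps, and the bound in (\ref{moments}) holds with $\theta_c=m_c\tau/L_c$. Products of $h$ over distinct sets of variables are orthogonal under the uniform law. For an occupied cell, the law of the variables $s$ therefore satisfies, relative to the uniform law,
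\begin{align}
1+\chi^2&=1+\sum_{p\ge1}\binom{m_c-1}{p}(d-1)^pa_p^2\nonumber\\
&\le(1+d\,\theta_c^2)^{m_c-1}.
\end{align}
The cells are conditionally independent, so the run has cost at most $d\tau^2\sum_c\langle m_c^2(m_c-1)\rangle/L_c^2$.

Each $m_c$ is binomial with mean $\nu_cL_c$, and its factorial moments are bounded by the powers of this mean. Hence $\langle m_c^2(m_c-1)\rangle\le(\nu_cL_c)^3+2(\nu_cL_c)^2$. The cost is at most
\[
d\tau^2\sum_c(\nu_c^3L_c+2\nu_c^2)\le5\,d\tau^2m^3 .
\]
Summing over the runs and using (\ref{pinsker}),
\begin{equation}
1-2P_e\le M^3\tau^2+\sqrt{5\,dM^3\tau^2/2}.
\label{dlower}
\end{equation}
Equations (\ref{birthday}) and (\ref{dlower}) give the lower bound in the next statement. Equation (\ref{dupper}) gives the upper bound, because $m\tau\to0$ for $m$ of the stated order.

{\it Result 4.} For $\kappa\ge0$ and observables with at most $d$ outcomes, uniformly in $d$,
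\begin{equation}
M_\epsilon\asymp\tau^{-1/2}+(d\tau^2)^{-1/3},
\end{equation}
whether or not relative delays are allowed. For $d\ge\tau^{-1/2}$ the universal limit (\ref{birthday}) is reached up to a constant factor.

\section{Conclusion}

The inverse-square cost of detecting a finite reduction time comes from using the devices two at a time. When the same slow devices share one window, the number of probings falls to order $\tau^{-1}$ on one qubit, to order $\tau^{-2/3}$ with anticommuting observables, and to order $\tau^{-1/2}$ with many outcomes. Each of these orders is optimal for its resources. The anticommuting scheme also detects every continuous profile, at the exact asymptotic cost (\ref{optimal}).

These conclusions hold within the stated model. Like the original scheme, ours relies on the interruption rule (III). If overlapping reductions of anticommuting observables simply proceeded side by side, both signals would vanish. The lower bounds other than (\ref{birthday}) use (IV), and Results 2 and 3 assume a common window in each run.

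We have also taken the devices to be ideal, and we have not counted preparation or readout. The fastest schemes need many-body observables. A device that fails to probe imitates an interruption, so for $\mu_0\ne0$ and $\theta\ll1$ the failure probability must be known to better than about $m\tau|\mu_0|$. This tolerance grows in proportion to $m$. The single-qubit scheme needs no entanglement and is the natural first candidate for an experiment.

\end{document}
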